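\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{quest*}{Question}

\newcommand{\la}[1]{\mathfrak{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\jones}{\mathbb{J}}
\newcommand{\git}{/\!\!/}
\newcommand{\Qd}{Q^{\gamma}_{\mathrm{dom}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\qdim}{qdim}
\allowdisplaybreaks

\begin{document}

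\title[]{Coloured invariants of torus knots below the Coxeter number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the large colour limits of the invariants of torus knots $T(p,p')$, $2\leq p<p'$, for every simple Lie algebra, along the sufficiently divisible multiples of any highest weight. This extends a theorem of Kanade in which $p$ has to be at least the Coxeter number. For $p\geq 3$ we determine an explicit cone of regular colours on which the limit is a theta series with polynomial weights. In type $\mathrm{A}$ we relate this series to exceptional $\sW$ algebras. Divisibility cannot be dropped: for $\la{sl}_{13}$ and $T(8,9)$ we exhibit a sequence of renormalized invariants with no convergent subsequence.
\end{abstract}

\maketitle

\section{Introduction}

This article combines quantum invariants of knots, characters of $\sW$ algebras, and geometric invariant theory. The first two are linked by the large colour limits of torus knots. We use the third to compute these limits in the range where the known link breaks down.

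Our conventions are those of Kanade \cite{Kan}. Let $\la{g}$ be a finite-dimensional simple Lie algebra with root lattice $Q$ and Coxeter number $h$. Colouring a knot by the irreducible module $L(\lambda)$ produces a framing dependent, un-normalized invariant $\jones(\lambda)$. Dividing it by its trailing monomial, coefficient included, gives $\widehat{\jones}(\lambda)$. Our knot is always the torus knot $T(p,p')$, with $2\leq p<p'$ coprime. The following problem is posed in \cite{Kan}.

\begin{quest*}
Does $\widehat{\jones}(n\lambda)$ converge coefficientwise as $n\to\infty$ subject to $n\lambda\in\lambda+Q$? If so, to which $q$-series?
\end{quest*}

For $\la{sl}_2$ the answer can be read off from Morton's formula \cite{Mor}; see Armond--Dasbach \cite{ArmDas}. Garoufalidis--Vuong \cite{GarVuo} found the lowest degree and proved a stability theorem in rank $2$. Kanade treated the symmetric powers of the defining module of $\la{sl}_r$ in \cite{Kan-torus}, and general colours in \cite[Thm.\ 18]{Kan}. For simply-laced $\la{g}$ and $p\geq h$, this last theorem identifies the limit with a character of a principal $\sW$ algebra, up to simple factors. For the other types it gives a theta series, provided that $\lambda\in Q$ and that $p,p'$ obey a stronger bound. Both parts assume a conjecture on weight multiplicities \cite[Conj.\ 22]{Kan}. The range $p<h$ is left open \cite[Sec.\ 6, (2)]{Kan}. There the expected theta series vanishes identically, so the leading asymptotics of the weight multiplicities no longer determine the limit.

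Our purpose is to remove all of these restrictions. Theorem \ref{thm:main} gives the trailing monomial and the limit for every $\la{g}$, $p$, $p'$ and $\lambda$, with $n$ running through the multiples of an integer $n_0$ which does not depend on $p'$. Two geometric objects enter. The trailing degree is governed by the shortest vector $\gamma$ in the sum of $p$ copies of the coadjoint orbit of $\lambda$. The coefficients of the limit are governed by a Luna slice for a subgroup $H$, built from the coroots of height divisible by $p$. When $p\geq h$, the vector $\gamma$ is zero and $H$ is the maximal torus. When $p=2$, no divisibility is needed and the coefficients are traces of the longest element of the Weyl group.

We call a colour \emph{free} if $\gamma=0$ and the stabilizer in the slice is central. For a free colour in $Q$, Theorem \ref{thm:theta} says that the limit is
\begin{align*}
\frac{q^{-\frac{(p'-p)^2}{2pp'}\|\rho\|^2}}{|W_p|\prod_{\alpha\in\Delta_+}(1-q^{(\rho,\alpha)})}
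\sum_{\substack{\xi\in Q\\ w\in W}}\sgn(w)
\prod_{\alpha\in\Delta_{p,+}}\frac{(p\xi+\rho,\alpha)}{(\rho,\alpha)}\;
q^{\frac{pp'}{2}\left\|\xi+\frac{\rho}{p}-\frac{w\rho}{p'}\right\|^2},
\end{align*}
where $\Delta_p=\{\alpha : p\mid\langle\rho,\alpha^\vee\rangle\}$ and $W_p$ is its Weyl group. If $p\geq h$, then $\Delta_p$ is empty, all non-zero colours are free, and we recover Kanade's theorem without its hypothesis. More importantly, Theorem \ref{thm:free} shows that outside type $\mathrm{A}$ every regular colour is free as soon as $p\geq3$ ($p\geq 4$ for $\mathrm{B}_2$ and $\mathrm{D}_{2m+1}$). In type $\mathrm{A}$ with $p\geq 3$, the free regular colours fill an open cone containing the self-dual ones. The sum above is a sum of modular forms of several weights. For $\la{sl}_r$ with $p<r\leq p'$, its component of top weight is essentially a character of an exceptional $\sW$ algebra (Proposition \ref{prop:W}).

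One might hope that the limit always exists, at least on each residue class of $n$ to a suitable modulus. This is false. In Theorem \ref{thm:diverge} we give an example in which the coefficient of $q$ in $\widehat\jones(n\lambda)$ tends to infinity along $n\lambda\in\lambda+Q$.

Our tools have several precedents. That plethysm multiplicities are signed branching multiplicities goes back to Littlewood \cite{Lit} in type $\mathrm{A}$; see Lecouvey \cite{Lec} for other classical types. The systems $\Delta_p$ appear in work of Nadimpalli--Pattanayak--Prasad \cite{NPP} and were classified by Polo \cite{Pol}. The asymptotics of covariants that we need are a variant of those of Howe \cite{How} and Brion--Dixmier \cite{BriDix}, and the case $p\geq h$ uses little else. We prove these tools in the form required. We do not tabulate the slices of the colours which are not free; this and some other problems are listed in the final section.

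\section{Preliminaries on Lie groups and invariant theory}

\subsection{Roots and weights}
Let $G$ be the simply connected complex group of $\la{g}$, with rank $\ell$, maximal torus $T$ and centre $Z$. Fix Chevalley generators $e_i,f_i$ and the compact form $K$ whose Lie algebra $\la{k}$ contains the $e_i-f_i$ and a real form of $\mathrm{Lie}(T)$. The symbols $\Delta$, $\Delta_+$, $\alpha_i$, $\Lambda_i$, $Q$, $P$, $P_+$, $\rho$, $W$, $w_0$ have their usual meaning for $\la{g}$. Long roots have squared length $2$ and short roots $2/r^\vee$. The weight multiplicities of $L(\lambda)$ are $m_\lambda(\xi)$.

For a dominant $\gamma$, let $\Delta^\gamma$ be the set of roots orthogonal to $\gamma$. Let $\Qd$ consist of the elements of $\ZZ\Delta^\gamma$ that are dominant for $\Delta_+^\gamma$.

\subsection{Moment polytopes}
Let a connected reductive group $H$ act on a smooth connected projective variety $X$ with an ample linearized line bundle $\sL$. The points $\xi/n$ such that the irreducible module $L_H(\xi)$ occurs in $H^0(X,\sL^n)$ are the rational points of a rational convex polytope. This \emph{moment polytope} is the dominant part of the image of the moment map \cite[Appendix]{Nes}, \cite{Bri}.

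Let $X_\lambda$ be the flag variety with homogeneous coordinate ring $\bigoplus_n L(n\lambda)$. Its moment map identifies it with the coadjoint orbit $\sO_\lambda\subset\la{k}^*\cong\la{k}$.

\subsection{Slices and covariants}
Now let $X=X'\times Y$, where $X'$ is projective as above and $Y$ is an $H$ module with $\CC[Y]^H=\CC$. Pull $\sL$ back to $X$ and assume that the semistable set $X^{ss}$ is non-empty. The quotient $X\git H$ is projective, say of dimension $d$.

Luna's slice theorem \cite[Ch.\ III]{Lun} gives a dense open set $U\subseteq X\git H$ with the following properties. Let $x$ be a point over $U$ whose orbit is closed in $X^{ss}$, and let $S$ be its stabilizer. Then $S$ is reductive, and as $S$ modules
\begin{align}\label{eqn:slice}
T_xX=\la{h}/\la{s}\oplus\CC^d\oplus N,\qquad \CC[N]^S=\CC .
\end{align}
Over $U$, the quotient map is \'etale locally trivial with fibre $H\times_SN$. We call $(x,S,N)$ a \emph{principal slice}. Note that $N=0$ if $S$ is finite.

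We also use the Kempf--Ness theorem \cite{KemNes}: the closed orbits of $X^{ss}$ are those which meet the zero level of the moment map, and the stabilizer of a point of this level is the complexification of its compact stabilizer.

\begin{lem}\label{lem:cov}
There is a constant $c>0$ such that for every equivariant vector bundle $\sE$ on $X$,
\begin{align*}
\dim H^0(X,\sL^n\otimes\sE)^H=c\,n^d\dim\left(\sL_x^n\otimes\sE_x\otimes\CC[N]\right)^S+O(n^{d-1}).
\end{align*}
If the space of $S$ invariants on the right is zero, so is the left-hand side.
\end{lem}
\begin{proof}
Let $\varpi$ be the quotient map. Choose $m$ such that $A=\bigoplus_kH^0(X,\sL^{mk})^H$ is generated in degree one. Then $S$ acts trivially on $\sL_x^m$. For $0\leq j<m$, the finitely generated $A$ module $\bigoplus_kH^0(X,\sL^{j+mk}\otimes\sE)^H$ is torsion free, and its sheaf is $\mathscr{F}=\varpi_*(\sL^j\otimes\sE)^H$. Its Hilbert polynomial is $\mathrm{rank}(\mathscr{F})$ times that of $A$, up to terms of degree less than $d$. So it suffices to find this rank.

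Over $U$ the map $\varpi$ is affine and flat, and the invariants form a direct summand. Hence $\mathscr{F}$ is locally free on $U$, and its fibre at $\varpi(x)$ is the space of $S$ invariant sections of $\sL^j\otimes\sE$ on $N$. Lift $\sL^j_x\otimes\sE_x$ equivariantly to a space of sections on $N$. These trivialize the bundle on an $S$ stable neighbourhood of $0$. This neighbourhood is all of $N$, because every orbit closure contains $0$. The fibre is therefore $(\sL_x^j\otimes\sE_x\otimes\CC[N])^S$.
\end{proof}

\section{Plethysm multiplicities}

Fix $p\geq2$ and $\lambda\in P_+\backslash\{0\}$. The Adams operation $\psi_p:e^\xi\mapsto e^{p\xi}$ defines integers $m^\mu_{\lambda,p}$ through
\begin{align*}
\psi_p(\ch L(\lambda))=\sum_{\mu\in P_+}m^\mu_{\lambda,p}\ch L(\mu).
\end{align*}
If $\sigma$ permutes the tensor factors cyclically, then $\tr(\sigma g^{\otimes p})=\tr(g^p)$, and so
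\begin{align}\label{eqn:trace}
m^\mu_{\lambda,p}=\tr\left(\sigma\mid\Hom_G(L(\mu),L(\lambda)^{\otimes p})\right).
\end{align}

\subsection{The shortest constituent}
Let $\Pi$ be the moment polytope of $G$ acting on $X_\lambda^p$. It is the dominant part of $\sO_\lambda+\cdots+\sO_\lambda$ ($p$ summands). By \eqref{eqn:trace}, $m^\mu_{n\lambda,p}\neq0$ implies $\mu\in n\Pi$.

\begin{defi}
We denote by $\gamma$ the point of $\Pi$ closest to the origin. It is rational.
\end{defi}

\begin{lem}\label{lem:gamma}
\begin{enumerate}
\item For $\mu\in\Pi$ we have $(\mu-\gamma,\gamma)\geq0$. If equality holds, then $\mu-\gamma$ lies in the span of $\Delta^\gamma$.
\item We have $m^{n\gamma}_{n\lambda,p}\neq0$ for all large multiples $n$ of some positive integer.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\Phi:\sO_\lambda^p\to\la{k}$ be the sum. For a dominant $\tau$, the stable manifolds of the downward gradient flow of $(\Phi,\tau)$ are the orbits of $G_\tau^p$. Here $G_\tau$ is the parabolic subgroup of $G$ which contains a fixed Borel subgroup and has the centralizer of $\tau$ as Levi factor. On each such orbit, $(\Phi,\tau)$ is minimal at the points fixed by $\tau$.

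In the stratification defined by $\|\Phi\|^2$, the stratum of the minimum is open and dense. It lies in the union of the sets $K\cdot G_\gamma^p\,x$ with $\Phi(x)=\gamma$, and these $x$ are fixed by $\gamma$ \cite[\S\S3--6]{Kir}. Suppose that $(\gamma,\alpha_j)>0$. Then $G_\gamma\subseteq G_{\Lambda_j}$, and $\Lambda_j$ fixes $x$. For $y\in G_\gamma^p\,x$, the dominant conjugate $\mu$ of $\Phi(y)$ thus satisfies
\begin{align*}
(\mu,\Lambda_j)\geq(\Phi(y),\Lambda_j)\geq(\Phi(x),\Lambda_j)=(\gamma,\Lambda_j).
\end{align*}
By density, $(\mu-\gamma,\Lambda_j)\geq0$ on all of $\Pi$. Since $\gamma$ is a positive combination of these $\Lambda_j$, both claims follow.

(2) After scaling $\lambda$ we may assume that $\gamma\in P$. Consider the graded ring
\begin{align*}
A=\bigoplus_n\Hom_G(L(n\gamma),L(n\lambda)^{\otimes p}).
\end{align*}
The variety $\mathscr{B}=\mathrm{Proj}\,A$ is a non-empty quotient of a product of flag varieties. It is unirational, and it has rational singularities by Boutot's theorem \cite{Bou}. Hence its structure sheaf has no higher cohomology.

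Choose $m$ such that $\bigoplus_kA_{mk}^\sigma$ is generated in degree one. Each eigenspace of $\sigma$ in $\bigoplus_kA_{mk}$ is a finite module over this ring. Its Hilbert polynomial takes at $0$ the Euler characteristic of the corresponding eigensheaf of $\mathcal{O}_{\mathscr{B}}$ on $\mathscr{B}/\langle\sigma\rangle$. For large $k$, the trace $\tr(\sigma\mid A_{mk})$ is therefore a polynomial in $k$ whose constant term is
$\sum_i(-1)^i\tr(\sigma\mid H^i(\mathscr{B},\mathcal{O}_{\mathscr{B}}))=1$.
This polynomial is non-zero, and we conclude by \eqref{eqn:trace}.
\end{proof}

\subsection{Reduction to a subgroup}
Put
\begin{align*}
\Delta_p=\{\alpha\in\Delta : p\mid\langle\rho,\alpha^\vee\rangle\},\qquad
\varrho=\rho/p,\qquad
\pi_p(v)=\prod_{\alpha\in\Delta_{p,+}}\frac{(v,\alpha)}{(\varrho,\alpha)},
\end{align*}
where $\Delta_{p,+}=\Delta_p\cap\Delta_+$. The root system $\Delta_p$ is empty exactly when $p\geq h$. Let $W_p$ be its Weyl group. Stabilizers in the affine reflection group $W\ltimes pQ$ are generated by reflections, so
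\begin{align}\label{eqn:Wp}
W_p=\{w\in W:\varrho-w\varrho\in Q\}.
\end{align}

Call $\xi\in P$ \emph{$p$-dominant} if $\xi+\varrho$ is strictly dominant for $\Delta_{p,+}$. Then $p\xi+\rho$ is regular, since its pairing with $\alpha^\vee$ is non-zero modulo $p$ for $\alpha\notin\Delta_p$. Define $u_\xi\in W$ and $\mu_\xi\in P_+$ by $u_\xi(p\xi+\rho)=\mu_\xi+\rho$, and put
\begin{align*}
b_\lambda(\xi)=\sum_{w\in W_p}\sgn(w)\,m_\lambda(\xi+\varrho-w\varrho).
\end{align*}

\begin{lem}\label{lem:b}
The map $\xi\mapsto\mu_\xi$ is injective on the $p$-dominant elements of $\lambda+Q$. For these we have $m^{\mu_\xi}_{\lambda,p}=\sgn(u_\xi)b_\lambda(\xi)$, and all other $m^\mu_{\lambda,p}$ vanish.
\end{lem}
\begin{proof}
By Weyl's formula, $m^\mu_{\lambda,p}$ is the value at $\zeta=\mu+\rho$ of the alternating function $\sum_{w\in W}\sgn(w)m_\lambda((\zeta-w\rho)/p)$. This function is supported on the $W$ translates of $p(\lambda+Q)+\rho$, and by \eqref{eqn:Wp} its value at $p\xi+\rho$ is $b_\lambda(\xi)$. Again by \eqref{eqn:Wp}, an element of $W$ which maps one point of $p(\lambda+Q)+\rho$ to another lies in $W_p$.
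\end{proof}

The subsystem $\Delta_p$ is closed in $\Delta$, except possibly for $\mathrm{C}_\ell$ with $p$ even and for $\mathrm{F}_4$ with $p=2$. Indeed, its defining condition is $(\rho,\alpha)\in\frac p2(\alpha,\alpha)\ZZ$. So closedness can only fail for two short roots with a long sum, and only if $r^\vee\mid p$. For short positive $\alpha$, the numbers $\langle\rho,\alpha^\vee\rangle$ are odd in type $\mathrm{B}_\ell$. They are $1,4,5$ in type $\mathrm{G}_2$, and $1,1,2,3,4,5,5,6,7,9,10,11$ in type $\mathrm{F}_4$. This leaves only the cases named.

Until Section \ref{sec:p2} we exclude $(\mathrm{F}_4,2)$. We now define a group $H\supseteq T$ and an $H$ module $Y$.

\emph{The closed case.} If $\Delta_p$ is closed, let $H$ be the connected subgroup with roots $\Delta_p$, and let $Y=0$. For $p$-dominant $\xi$, let $V_\xi$ be the irreducible module of highest weight $\xi+\varrho-\rho_H$, for a suitable finite cover of $H$. Weyl's formulas give
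\begin{align}\label{eqn:branch}
b_\lambda(\xi)=\dim\left(L(\lambda)\otimes V_\xi^*\otimes V_0\right)^H,\qquad
\dim V_\xi=\pi_p(\xi+\varrho)\dim V_0 .
\end{align}

\emph{The symplectic case.} Otherwise $G=\mathrm{Sp}_{2\ell}$ and $p$ is even. In the standard coordinates $\rho=(\ell,\dots,1)$. Let $I$ be the set of $i$ with $\rho_i\equiv p/2\pmod p$, and let $s=|I|$. Let $H$ be the centralizer of $\mathrm{diag}(e^{\pm2\pi\sqrt{-1}\rho_i/p})$. Its roots are those of $\Delta_p$ together with $\pm2\epsilon_i$, $i\in I$. Thus $H=H'\times \mathrm{Sp}_{2s}$, with $H'$ a product of a symplectic group and of general linear groups. Let $Y=\CC^{2s}$ be the defining module of the last factor.

\begin{lem}\label{lem:sp}
In the symplectic case there are virtual $H$ modules $E_\xi$, with $E_0$ trivial and $\dim E_\xi=\pi_p(\xi+\varrho)$, such that for all $\lambda\in P_+$ and all $p$-dominant $\xi\in\lambda+Q$,
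\begin{align*}
b_\lambda(\xi)=\dim\left(L(\lambda)\otimes\CC[Y]\otimes E_\xi\right)^H .
\end{align*}
\end{lem}
\begin{proof}
The group $W_p$ has index two in the Weyl group $W_H$. Extend $\sgn$ from $W_p$ to the character $\sgn'$ of $W_H$ which is trivial on the sign changes indexed by $I$. Put $a_\zeta=\sum_{w\in W_H}\sgn'(w)e^{w\zeta}$. By \eqref{eqn:Wp}, $b_\lambda(\xi)$ is the coefficient of $e^{\xi+\varrho}$ in $a_\varrho\ch L(\lambda)$.

On $H'$, the weight $\varrho$ differs from the Weyl vector by a central weight. Its coordinates in $I$ are $s-\frac12,\dots,\frac12$. With $x_i=e^{\epsilon_i}$, the last factor of $a_{\xi+\varrho}$ is $\det(x_i^{\zeta_j}+x_i^{-\zeta_j})$ with $\zeta_j\in\frac12+\ZZ$. Each entry is $x_i^{1/2}+x_i^{-1/2}$ times a monic integral polynomial in $x_i+x_i^{-1}$ of degree $|\zeta_j|-\frac12$. It follows that $a_{\xi+\varrho}/a_\varrho$ is a virtual character of $H$, whose value at the identity is $\pi_p(\xi+\varrho)$. Let $E_\xi$ be its dual. It also follows that on $T\cap K$ we have $|a_\varrho|^2=|A_H|^2\prod_{i\in I}|1-x_i|^{-2}$, where $A_H$ is the Weyl denominator of $H$. Hence
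\begin{align*}
b_\lambda(\xi)=\frac1{|W_H|}\int_{T\cap K}\ch L(\lambda)\ch E_\xi\,|a_\varrho|^2
=\lim_{t\to1^-}\int_{H\cap K}\frac{\ch L(\lambda)(g)\,\ch E_\xi(g)}{\det(1-tg\mid Y)}\,dg,
\end{align*}
by Weyl's integration formula and dominated convergence (use $|1-x_i|\leq2|1-tx_i|$). The last integral is the Hilbert series of the stated invariants. It is a polynomial in $t$, because the symmetric powers of $Y$ are distinct irreducible modules.
\end{proof}

\subsection{Relative asymptotic plethysm multiplicities}\label{sec:rel}
In the closed case, let $\beta$ be the shortest vector in the moment polytope $\Pi_H$ of $H$ acting on $X_\lambda$. In the symplectic case, put $\beta=0$.

\begin{lem}\label{lem:beta}
We have $p\beta\in W\gamma$. Moreover, fix $\nu\in Q$. If $n$ is large, $\xi\in n\lambda+Q$ is $p$-dominant, $\mu_\xi=n\gamma+\nu$ and $b_{n\lambda}(\xi)\neq0$, then $u_\xi(p\beta)=\gamma$.
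\end{lem}
\begin{proof}
In the symplectic case $\sO_\lambda=-\sO_\lambda$ and $p$ is even, so $\gamma=0$.

Consider the closed case. For infinitely many $n$, the module $L_H(n\beta)$ occurs in $L(n\lambda)$. As $V_{n\beta}$ occurs in $L_H(n\beta)\otimes V_0$, we then have $b_{n\lambda}(n\beta)>0$. Hence $\mu_{n\beta}\in n\Pi$, and in the limit $\|p\beta\|\geq\|\gamma\|$.

Now suppose that the same $u=u_\xi$ arises as in the statement for infinitely many $n$. By \eqref{eqn:branch}, $\xi$ stays at a bounded distance from $n\Pi_H$. So the limit $u^{-1}\gamma/p$ of $\xi/n$ lies in $\Pi_H$. It is no longer than $\beta$, and hence equals $\beta$. For $\nu=0$, such a $u$ exists by Lemma \ref{lem:gamma}(2).
\end{proof}

Let $P_\beta$ be the standard parabolic subgroup of $H$ whose Levi factor is the centralizer $H_\beta$ of $\beta$. Consider the $H$ variety
\begin{align*}
X=X_\lambda\times H/P_\beta\times Y .
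\end{align*}
Whenever $n\beta\in P$, it carries a line bundle $\sL^n$ with sections $L(n\lambda)\otimes L_H(n\beta)^*\otimes\CC[Y]$. There are semistable points: this is clear in the closed case, and follows from Lemmas \ref{lem:gamma}(2) and \ref{lem:sp} in the symplectic case.

Fix a principal slice $(x,S,N)$ such that the middle component of $x$ is the base point. Then $S\subseteq P_\beta$. Concretely, in the closed case $x$ comes from a general point of $\sO_\lambda$ projecting to $\beta\in\la{h}$, and $N$ is read off from \eqref{eqn:slice}. Let $n_0$ be the least positive integer such that $n_0\lambda,n_0\beta\in Q$ and $S$ acts trivially on $\sL_x^{n_0}$.

In the closed case, let $\eta\in P$ be such that $\eta+\varrho$ is strictly dominant for $H_\beta$. Let $U_\eta$ be the irreducible module with highest weight $\eta+\varrho-\rho_H$ for the cover of $H_\beta$. Define the $P_\beta$ module
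\begin{align*}
E_\eta=U_\eta^*\otimes V_0 .
\end{align*}
In the symplectic case $E_\eta$ is given by Lemma \ref{lem:sp}. In either case, let $\sE_\eta$ be the pullback to $X$ of $H\times_{P_\beta}E_\eta$. The Borel--Weil theorem and \eqref{eqn:branch}, or else Lemma \ref{lem:sp}, give
\begin{align}\label{eqn:sections}
b_{n\lambda}(n\beta+\eta)=\dim H^0(X,\sL^n\otimes\sE_\eta)^H
\end{align}
whenever $n\beta+\eta$ is a $p$-dominant element of $n\lambda+Q$.

\begin{defi}
Let $\nu\in\Qd$. Suppose that $(u,\eta)\in W\times Q$ satisfies
\begin{align*}
u(p\beta)=\gamma,\qquad u(p\eta+\rho)=\nu+\rho,
\end{align*}
and that $(\eta+\varrho,\alpha)>0$ for all $\alpha\in\Delta_{p,+}$ orthogonal to $\beta$. Then we put
\begin{align*}
\kappa(\nu)=\sgn(u)\dim\left(E_\eta\otimes\CC[N]\right)^S .
\end{align*}
If there is no such pair, we put $\kappa(\nu)=0$.
\end{defi}

\begin{prop}\label{prop:ratio}
The pair $(u,\eta)$ is unique if it exists. We have $\kappa(0)\neq0$, and there is a $c>0$ such that for all $\nu\in\Qd$,
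\begin{align*}
m^{n\gamma+\nu}_{n\lambda,p}=c\,\kappa(\nu)\,n^d+O(n^{d-1})\qquad(n\to\infty,\ n_0\mid n).
\end{align*}
\end{prop}
\begin{proof}
Given a pair and a large multiple $n$ of $n_0$, the weight $\xi=n\beta+\eta\in Q$ is $p$-dominant, with $u_\xi=u$ and $\mu_\xi=n\gamma+\nu$. Uniqueness follows from Lemma \ref{lem:b}. The estimate follows from \eqref{eqn:sections} and Lemma \ref{lem:cov}, applied to $\sL^{n_0}$ and extended linearly to virtual bundles.

Conversely, if $m^{n\gamma+\nu}_{n\lambda,p}\neq0$ for a large multiple $n$ of $n_0$, then Lemmas \ref{lem:b} and \ref{lem:beta} produce the pair $(u_\xi,\xi-n\beta)$. By Lemma \ref{lem:gamma}(2), this happens for $\nu=0$. The corresponding $E_\eta$ is an actual module, so $\kappa(0)\neq0$ by the last assertion of Lemma \ref{lem:cov}.
\end{proof}

\subsection{The case \texorpdfstring{$p=2$}{p=2}}\label{sec:p2}
Here there is a simpler answer, valid in all types and for all large $n$. Put $\gamma_0=\lambda+w_0\lambda$ and choose $u\in W$ with $u\gamma_0$ dominant. Let $M\subseteq G$ be the centralizer of $\gamma_0$, and let $M_0\subseteq M$ be the common centralizer of $\lambda$ and $w_0\lambda$. A representative $\dot w_0$ of $w_0$ lies in $M$ and normalizes $M_0$.

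\begin{prop}\label{prop:p2}
Let $p=2$. Then $\gamma=u\gamma_0$ and $m^{n\gamma}_{n\lambda,2}=\pm1$. For $\nu\in\Qd$, let $F_\nu$ be the irreducible $M$ module with extremal weight $u^{-1}\nu$. For all large $n$,
\begin{align*}
m^{n\gamma+\nu}_{n\lambda,2}=m^{n\gamma}_{n\lambda,2}\cdot\tr\left(w_0\mid F_\nu^{M_0}\right).
\end{align*}
\end{prop}
\begin{proof}
Let $v_+$ be a highest weight vector of $L(n\lambda)$ and let $v_-=\dot w_0v_+$. By \cite[Thm.\ 2.1]{PRV}, evaluation at $v_+\otimes v_-$ identifies $\Hom_G(L(n\lambda)^{\otimes2},L(\mu))$ with the space of $v\in L(\mu)$ of weight $n\gamma_0$ such that
\begin{align}\label{eqn:PRV}
e_i^{\,1-n\langle w_0\lambda,\alpha_i^\vee\rangle}v=0\qquad(1\leq i\leq\ell).
\end{align}
The flip $\sigma$ acts on this space as $\dot w_0$, up to a non-zero scalar independent of $\mu$.

Write $\gamma$ for $u\gamma_0$ provisionally, and take $\mu=n\gamma+\nu$. The weights $\omega$ of $L(\mu)$ satisfy $(\omega,\gamma_0)\leq n\|\gamma_0\|^2$. The weight spaces with equality form the $M$ module $F_\nu\otimes\CC_{n\gamma_0}$, which contains every $v$ of weight $n\gamma_0$.

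If $(\gamma_0,\alpha_i)>0$, then $e_iv=0$. If $(\gamma_0,\alpha_i)<0$, then $f_iv=0$, so $e_i^{\,1-n\langle\gamma_0,\alpha_i^\vee\rangle}v=0$. In both cases \eqref{eqn:PRV} holds. If $(\gamma_0,\alpha_i)=0$ and $(\lambda,\alpha_i)>0$, it holds for large $n$ because $e_i$ is nilpotent on $F_\nu$. The remaining $\alpha_i$ are the simple roots of $M_0$, and for them \eqref{eqn:PRV} reads $e_iv=0$. So our space is $F_\nu^{M_0}\otimes\CC_{n\gamma_0}$, and the formulas follow from \eqref{eqn:trace}.

For $\nu=0$ the space is a line for every $n$, so $u\gamma_0\in\Pi$. This is the shortest vector of $\Pi$, since $n\gamma_0$ is a weight of each constituent of $L(n\lambda)^{\otimes 2}$.
\end{proof}

\section{Coloured invariants of torus knots}

\subsection{The Rosso--Jones formula}
Let $p'>p$ be coprime to $p$, and write $\jones$ for $\jones_{T(p,p')}$. Put
\begin{align*}
D(q)=\prod_{\alpha\in\Delta_+}(1-q^{(\rho,\alpha)}),\qquad
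\delta(\mu)=\frac{p'}{2p}\|\mu\|^2+\Big(\frac{p'}{p}-1\Big)(\mu,\rho).
\end{align*}
With the framing of \cite{Kan}, the formula of Rosso and Jones \cite{RosJon}, \cite{Mor} reads
\begin{align}
\jones(\lambda)&=\sum_{\mu\in P_+}m^\mu_{\lambda,p}\,q^{\frac{p'}{2p}(\mu,\mu+2\rho)}\qdim L(\mu)\notag\\
&=\frac1{D(q)}\sum_{\mu\in P_+}m^\mu_{\lambda,p}\,q^{\delta(\mu)}\prod_{\alpha\in\Delta_+}(1-q^{(\mu+\rho,\alpha)}).\label{eqn:RJ}
\end{align}
Since $p'>p$, the function $\delta$ is strictly increasing on $P_+$ for the dominance order.

\subsection{Minimum exponent and limits}
We can now prove the main theorem. For $\nu\in\Qd$ put
\begin{align*}
R_\lambda(\nu)=\begin{cases}\tr(w_0\mid F_\nu^{M_0})&\text{if }p=2,\\ \kappa(\nu)/\kappa(0)&\text{if }p\geq3.\end{cases}
\end{align*}
For $p=2$ we take $n_0=1$. None of $\gamma$, $n_0$, $R_\lambda$ depends on $p'$.

\begin{thm}\label{thm:main}
Let $\la{g}$ be any finite-dimensional simple Lie algebra, let $2\leq p<p'$ be coprime, and let $\lambda\in P_+\backslash\{0\}$. For all large multiples $n$ of $n_0$, the trailing monomial of $\jones(n\lambda)$ is $m^{n\gamma}_{n\lambda,p}\,q^{\delta(n\gamma)}$. Moreover,
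\begin{align*}
\lim_{\substack{n\to\infty\\ n_0\mid n}}\widehat{\jones}(n\lambda)
=\frac1{D(q)}\sum_{\nu\in\Qd}R_\lambda(\nu)\,q^{\delta(\nu)}\prod_{\alpha\in\Delta^\gamma_+}(1-q^{(\nu+\rho,\alpha)}).
\end{align*}
\end{thm}
\begin{proof}
In \eqref{eqn:RJ} for $n\lambda$, write $\mu=n\gamma+\nu$ with $\nu\in Q$. Then
\begin{align*}
\delta(\mu)-\delta(n\gamma)=\delta(\nu)+\frac{p'}{p}\,n\,(\gamma,\nu).
\end{align*}
By Lemma \ref{lem:gamma}(1), each non-zero term has $(\gamma,\nu)\geq0$, and equality forces $\nu\in\Qd$.

Fix $B\geq0$. If the displayed difference is at most $B$, then $\delta(\nu)\leq B$. This confines $\nu$ to a finite set independent of $n$. For large $n$, only its elements in $\Qd$ still qualify. Each of these is a non-negative combination of positive roots, so $\delta(\nu)>0$ unless $\nu=0$. Also, for $\alpha\notin\Delta^\gamma$ the exponent $(n\gamma+\nu+\rho,\alpha)$ eventually exceeds $B$. Up to exponents greater than $B$, we thus have
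\begin{align*}
q^{-\delta(n\gamma)}D(q)\,\jones(n\lambda)\equiv\sum_{\nu\in\Qd}m^{n\gamma+\nu}_{n\lambda,p}\,q^{\delta(\nu)}\prod_{\alpha\in\Delta^\gamma_+}(1-q^{(\nu+\rho,\alpha)}).
\end{align*}
By Propositions \ref{prop:ratio} and \ref{prop:p2}, the constant term $m^{n\gamma}_{n\lambda,p}$ is eventually non-zero, and $m^{n\gamma+\nu}_{n\lambda,p}/m^{n\gamma}_{n\lambda,p}$ tends to $R_\lambda(\nu)$.
\end{proof}

\begin{rem}
Take $\la{g}=\la{sl}_r$, $p<r$ and $\lambda=\Lambda_1$. The constituents of $L(n\Lambda_1)^{\otimes p}$ have at most $p$ rows. So $\gamma=\Lambda_p$, and the plethysm multiplicities are those of $\la{sl}_p$. Writing $D_r$ for the product $D$ of $\la{sl}_r$, the limit is $D_pD_{r-p}/D_r$ times the limit for $\la{sl}_p$; compare the conjecture at the end of \cite{Kan-torus}. This series begins with $1+q$. On the other hand, $\lambda=\rho$ has $\gamma=0$, and its limit has no linear term because $\delta(\nu)>1$ for $\nu\neq0$. Hence in type $\mathrm{A}$, the independence of the colour observed in \cite[Sec.\ 6, (1)]{Kan} fails for every $p<h$.
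\end{rem}

\subsection{Theta series}
\begin{defi}
Let $(\la{g},p)\neq(\mathrm{F}_4,2)$. We say that $\lambda$ is \emph{free} if $\gamma=0$ and $S\subseteq Z$.
\end{defi}

Such colours are found in Section \ref{sec:free}. For a coset $C\in P/Q$, put
\begin{align}\label{eqn:Theta}
\Theta_C(q)=\frac1{|W_p|}\sum_{\xi\in C,\ w\in W}\sgn(w)\,\pi_p(\xi+\varrho)\,q^{\frac{pp'}2\left\|\xi+\frac\rho p-\frac{w\rho}{p'}\right\|^2}.
\end{align}
Let $\widehat\Theta_C$ be this series divided by its trailing monomial, and let $\delta_0=\frac{(p'-p)^2}{2pp'}\|\rho\|^2$.

\begin{thm}\label{thm:theta}
Let $\lambda$ be free, let $C=\lambda+Q$, and let $n\to\infty$ subject to $n\lambda\in C$.
\begin{enumerate}
\item For some $c>0$, we have $n^{-d}\,\jones(n\lambda)\to c\,q^{-\delta_0}\Theta_C(q)/D(q)$.
\item If $C=Q$ or $p\geq h$, then $\widehat\jones(n\lambda)\to\widehat\Theta_C(q)/D(q)$. Also, $\widehat\Theta_Q=q^{-\delta_0}\Theta_Q$.
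\end{enumerate}
\end{thm}
\begin{proof}
We have $\beta=0$ and $N=0$. Let $\xi\in C$ be $p$-dominant. In the closed case, $Z$ acts trivially on $\sL_x^n\otimes E_\xi$ because $n\lambda-\xi\in Q$. In the symplectic case $S$ is trivial, since it acts trivially on $T_xX$ by \eqref{eqn:slice}, whereas $-1$ acts non-trivially on $Y$. So \eqref{eqn:sections} and Lemma \ref{lem:cov} give
\begin{align}\label{eqn:freeasymp}
b_{n\lambda}(\xi)=c\,\pi_p(\xi+\varrho)\,n^d+O(n^{d-1}),
\end{align}
with $c>0$ independent of $\xi$. By the Weyl denominator identity,
\begin{align*}
\sgn(u_\xi)\,q^{\delta(\mu_\xi)}\prod_{\alpha\in\Delta_+}(1-q^{(\mu_\xi+\rho,\alpha)})
=q^{-\delta_0}\sum_{w\in W}\sgn(w)\,q^{\frac{pp'}2\left\|\xi+\varrho-\frac{w\rho}{p'}\right\|^2}.
\end{align*}
Insert these into \eqref{eqn:RJ}, using Lemma \ref{lem:b}. The last sum and $\pi_p$ are both $W_p$ alternating functions of $\xi+\varrho$. We may therefore sum over all $\xi\in C$ and divide by $|W_p|$. This proves (1).

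For (2), it is enough to see that $\delta(\mu_\xi)$ has a unique minimizer, because $\pi_p(\xi+\varrho)>0$. If $C=Q$, the minimizer is $\xi=0$, with $\mu_\xi=0$ and $\pi_p(\varrho)=1$.

If $p\geq h$, the points $\zeta=\mu_\xi+\rho$ are the dominant points of a free orbit of $W\ltimes pQ$. Exactly one of them lies in the fundamental alcove. Any other has $\langle\zeta,\alpha^\vee\rangle>p$ for some $\alpha\in\Delta_+$. Then $s_\alpha\zeta+p\alpha$ belongs to the orbit and lies strictly between $\zeta$ and $s_\alpha\zeta$. Its dominant conjugate is strictly below $\zeta$ in the dominance order, so $\zeta$ is not a minimizer.
\end{proof}

\subsection{Modularity and exceptional \texorpdfstring{$\sW$}{W} algebras}
In \eqref{eqn:Theta}, write $v=\xi+\varrho-w\rho/p'$. Let $\Theta_C^{\mathrm{top}}$ be the series obtained on replacing $\pi_p(\xi+\varrho)$ by $\pi_p(v)$.

For $\la{g}=\la{sl}_r$ and $p<r\leq p'$, we need some further notation. Let $k=p'/p-r$. Let $f$ be a nilpotent element with $\lfloor r/p\rfloor$ Jordan blocks of size $p$ and at most one smaller block. Then $\sW_k(\la{sl}_r,f)$ is an exceptional $\sW$ algebra, rational and lisse by \cite{AraEke}. Let $x_0$ be the weight obtained from $\rho=(r-1,\dots,1,0)$ by reducing each entry modulo $p$ into $\{0,\dots,p-1\}$. It defines the even good grading given by the left-justified pyramid of $f$ \cite{ElaKac}. For $0\leq j<r$, let $\mathbb{L}_j$ be the admissible level $k$ module whose highest weight has finite part $(p'-r)\Lambda_j$, where $\Lambda_0=0$. Let $\ch H_f(\mathbb{L}_j)$ be the Euler--Poincar\'e $q$-character of its quantum Hamiltonian reduction \cite{KRW}.

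\begin{prop}\label{prop:W}
\begin{enumerate}
\item For any $\la{g}$, the series $\Theta_C$ is a sum of holomorphic modular forms on a congruence subgroup, of weights $\ell/2+i$ with $0\leq i\leq|\Delta_{p,+}|$. The summand with $i=|\Delta_{p,+}|$ is $\Theta_C^{\mathrm{top}}$.
\item Let $\la{g}=\la{sl}_r$ and $p<r\leq p'$. For each $C$ there is a $j$ such that, up to a non-zero constant and a power of $q$,
\begin{align*}
\Theta_C^{\mathrm{top}}(q)=(q)_\infty^{\dim H}\,\ch H_f(\mathbb{L}_j).
\end{align*}
\end{enumerate}
\end{prop}
\begin{proof}
(1) The Laplacian of $\pi_p$ is $W_p$ alternating and has smaller degree, so it vanishes. Hence the homogeneous components of $v\mapsto\pi_p(v+w\rho/p')$ are harmonic. The theta series of a rational translate of a rational lattice, with a harmonic weight of degree $i$, is modular of weight $\ell/2+i$ \cite[\S2]{Shi}.

(2) We have $\rho-r\Lambda_j\in W\rho$. So, up to sign, the numerator of the Kac--Wakimoto formula \cite{KacWak} for $\mathbb{L}_j$ is
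\begin{align*}
\sum_{w\in W,\ \xi'\in-\Lambda_j+Q}\sgn(w)\,e^{\zeta}q^{\frac p{2p'}\|\zeta\|^2},\qquad\zeta=w\rho-p'\xi'.
\end{align*}
The reduction replaces $e^\zeta$ by $e^\zeta q^{-(\zeta,x_0)}$. It also cancels the factors of the affine denominator belonging to roots with $(\alpha,x_0)\neq0$ \cite[\S3]{KRW}. The other roots form $\Delta_p$, so what remains is the affine denominator of $H$. Specialize the torus variables to $1$. By Weyl's dimension formula for $H$, the term $e^\zeta$ gives a fixed non-zero multiple of $\pi_p(\zeta)/(q)_\infty^{\dim H}$.

Now $x_0=\rho+p\omega$ for some $\omega\in P$. With $\xi=\xi'+\omega$, we have $v=x_0/p-\zeta/p'$. The exponent of $q$ is therefore $\frac{pp'}2\|v\|^2$ plus a constant. Since $x_0$ is orthogonal to $\Delta_p$, the value $\pi_p(\zeta)$ is proportional to $\pi_p(v)$. It remains to choose $j$ with $\omega-\Lambda_j\in C$.
\end{proof}

\section{Free colours}\label{sec:free}

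The tuples of real dominant weights with $0\in\sO_{\lambda_1}+\cdots+\sO_{\lambda_p}$ form a closed convex cone \cite{BerSja}. Hence so does the set
\begin{align*}
\sC_p=\{\lambda\text{ real dominant}: 0\in\sO_\lambda+\cdots+\sO_\lambda\ (p\text{ summands})\}.
\end{align*}
Averaging the permutations of $(\lambda,\dots,\lambda,0)$ shows that $\sC_p\subseteq\sC_{p+1}$. In particular, $\sC_p$ contains all self-dual weights $\lambda=-w_0\lambda$. By Section \ref{sec:rel}, an integral $\lambda$ lies in $\sC_p$ exactly when $X_\lambda\times Y$ has semistable points.

\begin{thm}\label{thm:free}
\begin{enumerate}
\item If $p\geq h$, then every $\lambda\in P_+\backslash\{0\}$ is free.
\item Let $p\geq3$ and $(\la{g},p)\neq(\mathrm{B}_2,3)$. A regular $\lambda\in P_+$ is free if and only if it lies in the interior of $\sC_p$.
\item In the situation of (2), every regular self-dual $\lambda$ is free. Every regular $\lambda$ is free unless $\la{g}$ has type $\mathrm{A}$ and $p<h$, or $\la{g}$ has type $\mathrm{D}_{2m+1}$ and $p=3$.
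\end{enumerate}
\end{thm}

We first deal with stabilizers. Let $\la{m}$ be the orthogonal complement of $\la{h}\cap\la{k}$ in $\la{k}$.

\begin{lem}\label{lem:stab}
If $p\geq3$ and $(\la{g},p)\neq(\mathrm{B}_2,3)$, then some element of $\la{m}$ has stabilizer $Z$ in $H\cap K$.
\end{lem}
\begin{proof}
No simple root of $\la{g}$ is a root of $H$. The weights of $\la{m}_\CC$ have multiplicity one, so each of its root spaces lies in a unique irreducible summand.

Suppose that no summand contains both an $e_i$ and an $f_j$. Choose $c_i>0$ such that $\sum c_i^2\alpha_i^\vee$ is regular. An element of $H$ which fixes $\sum c_i(e_i-f_i)$ then fixes $\sum c_ie_i$, $\sum c_if_i$ and their bracket $\sum c_i^2\alpha_i^\vee$. So it lies in $T$, and hence in $Z$.

This supposition holds if $p\neq r^\vee+1$. Indeed, $r^\vee(\rho,\alpha)$ is divisible by $p$ for the roots of $H$, so it is constant modulo $p$ on each summand. It equals $1$ on short simple roots and $r^\vee$ on long ones. This separates $\alpha_i$ from $-\alpha_j$ unless both are long. Two long roots in one summand are extremal weights, hence conjugate under $W_H$. As $W_H$ fixes $\rho$ modulo $pP$, they have the same value of $\langle\rho,\alpha^\vee\rangle$ modulo $p$. But $1\not\equiv-1\pmod p$.

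Four cases remain. For $(\mathrm{G}_2,4)$, the group $H$ is conjugate to the one for $(\mathrm{G}_2,5)$, since both have a single pair of short roots. For $(\mathrm{F}_4,3)$, both $\Delta_3$ and the roots of height divisible by $3$ form subsystems of type $\mathrm{A}_2\times\widetilde{\mathrm{A}}_2$, and all such subsystems are conjugate. For the latter subsystem, the height modulo $3$ separates the $e_i$ from the $f_j$.

For $(\mathrm{C}_\ell,3)$ with $\ell\geq3$, we have $H=\mathrm{GL}_m\times\mathrm{Sp}_{2a}$, where $a=\lfloor\ell/3\rfloor\geq1$ and $m=\ell-a\geq2a$. As a real module, $\la{m}\cong\mathrm{Sym}^2\CC^m\oplus\Hom(\CC^{2a},\CC^m)$. Take the symmetric matrix $\mathrm{diag}(1,\dots,m)$, and an injective $A$ such that $AA^*$ has no zero entry. Let $(g,g')\in H\cap K$ fix both. The first condition makes $g$ a diagonal matrix of signs. It commutes with $AA^*$, so $g=\pm1$. As $A$ is injective, $g'$ is the same sign.

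For $(\mathrm{B}_\ell,3)$ with $\ell\geq3$, we have $H/Z=\mathrm{GL}_m\times\mathrm{SO}_{2a+1}$, where $a=\lfloor(\ell+1)/3\rfloor$ and $m=\ell-a$. Here $a<m\leq2a+1$, and $\Hom(\CC^{2a+1},\CC^m)$ is a summand of $\la{m}$. Take general orthonormal vectors $v_1,\dots,v_m\in\CC^{2a+1}$. Then all $v_i^{t}v_j$ are non-zero, and the $v_i,\overline{v}_i$ span $\CC^{2a+1}$. Choose $A$ with $A^*A=\sum_i i\,v_iv_i^*$. If $(g,g')$ in the compact group fixes $A$, then $g'v_i=z_iv_i$ with $z_iz_j=1$ for all $i,j$. Since $g'$ is real, it is $\pm1$, and its determinant forces $g'=1$. As $A$ is surjective, $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
(1) Here $H=T$. A general point of $X_\lambda\subseteq\mathbb{P}(L(\lambda)^*)$ has a non-zero component in every weight space. The origin is interior to the convex hull of the weights, so this point is stable. The differences of the weights generate $Q$, so its stabilizer is $Z$.

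(2) Let $\mathrm{pr}:\la{k}\to\la{h}\cap\la{k}$ be the projection, and let $\Phi_Y$ be the quadratic moment map of $Y$. The set
\begin{align*}
\mathscr{Z}=\{(z,y)\in\la{k}\times Y:\mathrm{pr}(z)+\Phi_Y(y)=0\}
\end{align*}
is the graph of an equivariant polynomial map on $\la{m}\times Y$. It meets $\sO_\lambda\times Y$ in the zero level of the moment map. By Lemma \ref{lem:stab} and the principal orbit theorem, its points with central stabilizer in $H\cap K$ form a dense open set. Its points with $z$ regular form an open set, which is non-empty because $\rho\in\sC_p$.

Choose $(z,y)$ with both properties. Its stabilizer is finite, so the moment map of $\sO_z\times Y$ is a submersion there. Therefore, for every $\lambda'$ near the dominant conjugate of $z$, the zero level of $\sO_{\lambda'}\times Y$ has a point with central stabilizer. Take $\lambda'$ rational and rescale. We see that $\sC_p$ has non-empty interior. By the Kempf--Ness and slice theorems, we also see that a general point of $G/B\times Y$ has central stabilizer in $H$, where $B$ is a Borel subgroup. The same submersion argument shows that a free regular weight is interior to $\sC_p$.

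Conversely, let $\lambda$ be interior. Write it as a strictly positive combination of a basis $\lambda_1,\dots,\lambda_\ell$ of regular integral weights in $\sC_p$. A general $(z,y)\in G/B\times Y$ is semistable for every $\lambda_i$. Let $\tau$ be a non-trivial one-parameter subgroup of $H$ under which $y$ has a limit. The Hilbert--Mumford weight of $(z,\tau)$ is a non-zero linear form in the polarization, namely the pairing with a conjugate of $\tau^{\pm1}$ in $T$. It is non-negative on each $\lambda_i$, and hence positive on $\lambda$. By the Hilbert--Mumford criterion, $(z,y)$ is stable for $\lambda$. So $S$ is the stabilizer of a general point, and $S\subseteq Z$.

(3) The cone $\sC_p$ is stable under $-w_0$ and has non-empty interior, so it has a self-dual interior point $\lambda_0$. If $\lambda$ is regular and self-dual, then $\lambda-t\lambda_0\in\sC_p$ for small $t>0$. Hence $\lambda$ is interior.

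If $w\in W$ has order $e\leq p$ and no non-zero fixed vector, then $\sum_{i=0}^{e-1}w^i\lambda=0$ for all $\lambda$. In this case $\sC_p$ is the whole dominant cone. We take $w=-1$ when this lies in $W$. For $\mathrm{E}_6$ we take the fourth power of a Coxeter element, of order $3$. For $\mathrm{D}_{2m+1}$ we take $(z_1,z_2,z_3,\dots)\mapsto(-z_2,z_1,-z_3,\dots,-z_{2m+1})$, of order $4$. Type $\mathrm{A}$ with $p\geq h$ is covered by (1).
\end{proof}

\begin{cor}
For all $\lambda\in P_+\backslash\{0\}$ and $\xi_1,\xi_2\in\lambda+Q$, the ratio $m_{n\lambda}(\xi_1)/m_{n\lambda}(\xi_2)$ tends to $1$ along $n\lambda\in\lambda+Q$. Hence \cite[Thm.\ 18]{Kan} holds unconditionally. Its second part extends to all $p\geq h$ and all cosets, with limit $\widehat\Theta_{\lambda+Q}/D$.
\end{cor}
\begin{proof}
For $p\geq h$ we have $b_{n\lambda}=m_{n\lambda}$ and $\pi_p=1$. Apply Theorem \ref{thm:free}(1), \eqref{eqn:freeasymp} and Theorem \ref{thm:theta}(2).
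\end{proof}

\begin{rem}
The exception $(\mathrm{B}_2,3)$ is needed. By \cite[Thm.\ 2.4]{GarVuo}, the non-vanishing of $m^0_{\lambda,3}$ for $\lambda\in Q$ depends on a further parity, and this is incompatible with \eqref{eqn:freeasymp}.
\end{rem}

\section{A divergent sequence}

When $p<h$ and $\lambda\notin Q$, two terms of \eqref{eqn:RJ} can share the minimum exponent and cancel to leading order in $n$.

\begin{thm}\label{thm:diverge}
Let $\la{g}=\la{sl}_{13}$ and $\lambda=3\Lambda_1+7\Lambda_2$. Then $n\lambda\in\lambda+Q$ exactly when $n=13k+1$, and for all $k\geq0$,
\begin{align*}
\widehat{\jones}_{T(8,9)}(n\lambda)=1+(6k+3)\,q+\text{higher powers of }q .
\end{align*}
In particular, no subsequence converges.
\end{thm}
\begin{proof}
Index the coordinates by $-6\leq i\leq6$, so that $\rho_i=i$. The positive roots of $\Delta_8$ are $\epsilon_{i+8}-\epsilon_i$ for $-6\leq i\leq-2$. Thus $H=S(\mathrm{GL}_2^5\times\mathrm{GL}_1^3)$ and $\dim V_0=1$. The weight $\lambda$ is the partition $(10,7)$, so we identify $\lambda+Q$ with the integer vectors $\xi$ of sum $4$. Such a $\xi$ is $8$-dominant when $\xi_i\leq\xi_{i+8}$ for $-6\leq i\leq-2$.

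We first find all such $\xi$ with $\delta(\mu_\xi)\leq178/13$. For $\mu=\mu_\xi$ we have
\begin{align*}
\Omega:=(\mu,\mu+2\rho)=\|8\xi+\rho\|^2-\|\rho\|^2=16\,t+\frac{1472}{13},\qquad
t=\sum_i\left(4\xi_i^2+(i-3)\xi_i\right).
\end{align*}
Also $\delta(\mu)=\Omega/16+\|\mu\|^2/2$ and $\|\rho\|^2=182$. If $t\geq0$, then $\Omega>113$, and the triangle inequality gives
\begin{align*}
\delta(\mu)>\frac{113}{16}+\frac12\left(\sqrt{295}-\sqrt{182}\right)^2>13.8>\frac{178}{13}.
\end{align*}

So let $t<0$. A pair $(\xi_i,\xi_{i+8})$ with sum $a$ and difference $a'\geq0$ contributes $2a^2+(i+1)a+2a'^2+4a'$ to $t$. This is at least $3$ if $a'>0$. Among the five pairs and the three single coordinates, the only non-zero values contributing at most $1$ are therefore these:
\begin{align*}
\begin{array}{c|cccc}
\text{value}&\xi_{-6}=\xi_2=1&\xi_{-5}=\xi_3=1&\xi_{-1}=1&\xi_0=1\\ \hline
\text{contribution}&-2&0&0&1
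\end{array}
\end{align*}
Since $\xi$ has sum $4$, it is the indicator vector $\xi'$ of $\{-6,2,-5,3\}$ or the indicator vector $\xi''$ of $\{-6,2,-1,0\}$. We have
\begin{align*}
8\xi'+\rho&=(2,3,-4,-3,-2,-1,0,1,10,11,4,5,6),\\
8\xi''+\rho&=(2,-5,-4,-3,-2,7,8,1,10,3,4,5,6).
\end{align*}
These have $18$ and $19$ inversions, so $\sgn(u_{\xi'})=1$ and $\sgn(u_{\xi''})=-1$. Sorting gives $\mu_{\xi'}=3\Lambda_2$ and $\mu_{\xi''}=\Lambda_1+2\Lambda_9$. The pairs $(\Omega,\|\mu\|^2)$ are $(\frac{1056}{13},\frac{198}{13})$ and $(\frac{1264}{13},\frac{172}{13})$. In both cases $\delta(\mu)=165/13$.

Next we compute the two multiplicities from \eqref{eqn:branch}. Add $j=17k+1$ to all coordinates of $\xi'$ and $\xi''$, so that their sums become $17n$. Then $b_{n\lambda}(\xi)$ is the coefficient of the Schur function $s_{(10n,7n)}$ in a product of five Schur functions of two-row rectangles with $s_{(j_1)}s_{(j_2)}s_{(j_3)}$. Here $(j_1,j_2,j_3)$ is $(j,j,j)$ for $\xi'$ and $(j+1,j+1,j)$ for $\xi''$.

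We may work in two variables. The coefficient becomes the multiplicity of the highest weight $3n$ in the tensor product of the $\la{sl}_2$ modules with highest weights $j_1,j_2,j_3$. For $0\leq a\leq\min j_i$, the highest weight $j_1+j_2+j_3-2a$ occurs there $\binom{a+2}2-\binom{a+1}2=a+1$ times. In our two cases $a=6k$ and $a=6k+1$. Hence $b_{n\lambda}(\xi')=6k+1$ and $b_{n\lambda}(\xi'')=6k+2$.

Finally, the coefficient of $q$ in $q^{(\mu,\rho)}\qdim L(\mu)$ is the number of non-zero Dynkin labels of $\mu$. So \eqref{eqn:RJ} gives
\begin{align*}
q^{-165/13}\,\jones(n\lambda)&=(6k+1)(1+q)-(6k+2)(1+2q)+\cdots\\
&=-1-(6k+3)q+\cdots,
\end{align*}
where the omitted exponents exceed $1$.
\end{proof}

\section{Questions}

We end with some problems that remain open here.

\begin{enumerate}
\item For $p\geq3$, Theorem \ref{thm:main} reduces the limit to the pair $(S,N)$. Can these pairs be listed for all singular colours? For an exceptional Lie algebra, what is the least $p$ for which every non-zero colour is free?

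\item Can the divergence of Theorem \ref{thm:diverge} occur outside type $\mathrm{A}$? For fixed $\la{g}$, $\lambda$ and $p$, can it occur for infinitely many $p'$?

\item Does Proposition \ref{prop:W}(2) extend to the other types? Do the components of $\Theta_C$ of lower weight also have a meaning for vertex operator algebras?
\end{enumerate}

\end{document}
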